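\documentclass[prx,aps,twocolumn,amsmath,amssymb,nofootinbib,10pt]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{One Heralding Detector per Dimension: An Asymptotically Tight No-Go Theorem\\
for High-Dimensional Photonic Greenberger--Horne--Zeilinger States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pair sources, linear optics and post-selection produce states whose amplitudes are sums over the perfect matchings of a complex-weighted graph. The known no-go theorems for high-dimensional GHZ states in this model assume perfect fidelity and no ancillary photons. Here, we drop both assumptions. We prove that an \(N\)-photon, \(D\)-dimensional GHZ state can be approached with \(M\) heralding detectors only if \(D\le M+\min\{N-1,\,3\lceil\log_3D\rceil+1\}\), however many photons the detectors register. The proof uses a polynomial of degree \(D\) in the amplitudes, which equals one on the GHZ state and vanishes on every heralded graph by a reflection symmetry. We then show that \(D\) photon-number-resolving detectors suffice for every \(N\), and so do \(3D-2\) single-photon triggers. The optimal number of detectors is therefore \(D-O(\log D)\), and the optimal number of triggers is \(\Theta(D)\), both uniformly in \(N\ge3\).
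\end{abstract}

\maketitle

\section*{Introduction}

Entangled states of many particles with many levels are a resource for quantum communication and for tests of local realism~\cite{erhard2020}. Photons offer many levels in their path, time and spatial structure, and a three-dimensional Greenberger--Horne--Zeilinger (GHZ) state has been observed with them~\cite{erhard2018}.

Experiments of this kind use probabilistic pair sources and can be described by weighted graphs~\cite{kgz}. In this language, Krenn, Firsching, Tsoukalas, Gajjala, Gu and Chaudhuri excluded \(N\)-photon GHZ states of dimension \(D\ge N\) for even \(N\ge4\)~\cite{source}. Rajasekaran then excluded all \(D\ge3\) for even \(N\ge6\), which settled the Krenn--Gu conjecture~\cite{raj}.

Both theorems concern exact states made without ancillas. A laboratory is bound by neither condition. It can accept a small error, and it can detect additional photons that herald the state. Each of these freedoms is known to circumvent the Krenn--Gu bound~\cite{theseus,kgs}. This raises a quantitative question:

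\textit{How much heralding is needed to come arbitrarily close to a GHZ state with \(N\) photons and \(D\) levels?}

Here, we answer it to leading order. Each additional dimension costs one heralding detector, up to a logarithmic correction in the total, and the bounds do not grow with the number of photons. If every detector registers only one photon, we determine the cost up to a factor \(3+o(1)\).

After describing the model and earlier work, we prove the no-go theorem, give the two constructions, and interpret the proofs in optical terms.

\section*{Background}

\subsection*{Photonic GHZ states and heralded graphs}

Let \(V=\{1,\ldots,N\}\) be the set of signal paths and \(C_D=\{0,\ldots,D-1\}\) the set of colours, that is, of internal modes. An edge of weight \(W_{uv}^{ab}\in\mathbb C\) represents a photon pair with colour \(a\) in path \(u\) and colour \(b\) in path \(v\). A \emph{trigger} is an additional vertex with a single colour. It represents an ancillary photon whose detection heralds the state~\cite{kgs}.

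For \(\mathbf c\in C_D^N\), consider the perfect matchings of the whole graph that give the signal vertices the colours \(\mathbf c\). The amplitude \(\omega_{\mathbf c}\) is the sum, over these matchings, of the product of their edge weights. The unnormalised GHZ target is
\begin{equation}
\Delta=\sum_{c\in C_D}e_c^{\otimes N},
\end{equation}
and the fidelity of \(\omega\neq0\) is
\begin{equation}
F=\frac{|\langle\Delta,\omega\rangle|^2}{D\,\|\omega\|_2^2}.
\end{equation}

A \emph{heralding detector} monitors one optical mode. If it registers \(n\) photons, it is represented by a \emph{class} of \(n\) identical triggers: the weight of an edge depends on a trigger at its end only through the class of that trigger. A graph with \(M\) classes is thus a Gaussian state of which \(M\) modes are measured by photon counting. Any set of weights defines a normalisable Gaussian state after a common rescaling, which does not change \(F\). A graph with \(t\) arbitrary triggers has at most \(t\) classes.

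We call a state \emph{approachable} with given resources if the supremum of the fidelity over all such graphs is one. Let \(M_{\min}(N,D)\) be the least number of detectors, and \(t_{\min}(N,D)\) the least number of triggers, with which \(\Delta\) is approachable. Clearly \(M_{\min}\le t_{\min}\).

\subsection*{The question and previous progress}

Krenn, Gu and Solt\'esz asked for the best fidelity that a given number of triggers allows~\cite[Question~4]{kgs}. We study the threshold at which it reaches one.

\begin{question}
How do \(M_{\min}(N,D)\) and \(t_{\min}(N,D)\) depend on \(N\) and \(D\)?
\end{question}

Table~\ref{tab} lists the earlier results. The exact problem without ancillas was first solved for positive weights~\cite{bogdanov} and for sparse graphs~\cite{cgi}, and is now solved in general~\cite{raj}. Outside that setting, constructions are known. Small edge weights make the three-dimensional six-photon state approachable without ancillas~\cite{theseus}. Exact and approximate states with triggers have been found by automated design and extended by hand~\cite{pytheus,halo}. Fully heralded schemes exist as well~\cite{paesani,aralov}. We know of no earlier lower bound on \(M_{\min}\) that grows with \(D\) uniformly in \(N\), and of no earlier upper bound on \(t_{\min}\) that is independent of \(N\) for every \(D\).

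\begin{table*}[t]
\caption{Results on GHZ states from complex-weighted graphs. In the rows without ancillas, \(N\) is even. Here \(K(N,D)=\min\{N-1,3\lceil\log_3D\rceil+1\}\).}
\label{tab}
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Date}&\textbf{Ancillas}&\textbf{Fidelity}&\textbf{Result}&\textbf{Comment and Refs.}\\ \hline
2017&None&Exact&\(D\le2\) for \(N\ge6\)&Positive weights~\cite{bogdanov}\\
2019&Four triggers&Exact&\(N=6,\ D=3\) possible&Erhard graph~\cite{kgs}\\
2021&None&\(F\to1\)&\(N=6,\ D=3\) possible&Small weights~\cite{theseus}\\
April 2026&None&Exact&\(D<N\) for \(N\ge4\)&Unrestricted weights~\cite{source}\\
September 2026&None&Exact&\(D\le2\) for \(N\ge6\)&Unrestricted weights~\cite{raj}\\ \hline
\textbf{This work}&\(M\) detectors&Exact or \(F\to1\)&\(D\le M+K(N,D)\) for \(N\ge3\)&Theorem~\ref{thm:nogo}\\
\textbf{This work}&\(D\) detectors&\(F\to1\)&Every \(N,D\) possible&Theorem~\ref{thm:con}(a)\\
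\textbf{This work}&\(\le3D-2\) triggers&\(F\to1\)&Every \(N,D\) possible&Theorem~\ref{thm:con}(b)\\ \hline
\end{tabular}
\end{table*}

\section*{The origin of the proof}

As in Ref.~\cite{source}, we separate \(\omega\) from \(\Delta\) by a functional. There it is linear and depends on the graph. Our main functional is one fixed polynomial, so it also controls limits of graphs. It is built from the polarised form of Cayley's first hyperdeterminant, which Amanov and Yeliussizov used to bound tensor ranks~\cite{ay}. Its vanishing comes from the classical orthogonal invariance of identical Gaussian copies. To our recollection, a reflection of two copies is also an ingredient of Rajasekaran's proof~\cite{raj}, and we claim no priority for that device. Our argument for small \(N\) combines the one-vertex expansion of Ref.~\cite{source} with the standard reasoning for the partition rank and geometric rank of diagonal tensors~\cite{naslund,kmz}.

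The first construction extends the preparation of cat states by photon counting~\cite{dakna}. The second suppresses unwanted matchings by small weights~\cite{theseus}. Its exponents form a sum of squares, as in Strassen's degenerations~\cite{strassen} and in the hypergraphs of Li and Liu~\cite{liliu}. It also uses the factorisation of two-mode polynomials known from state engineering~\cite{fiurasek}. The proofs below do not rely on the results of these papers, and they have not been formalised.

\section*{The proof for the non-existence of heralded GHZ graphs}

Introduce a variable \(x_{v,c}\) for every signal mode. For a power series \(G\) and a set \(\Omega\subseteq V\), let \([G]_\Omega\) be the tensor of the coefficients of the monomials \(\prod_{v\in\Omega}x_{v,c_v}\). We say that \(\omega\) is \emph{\(M\)-heralded} if
\begin{equation}
\omega=\big[\,e^{Q}\,P(\ell_1,\ldots,\ell_M)\,\big]_V
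\label{eq:form}
\end{equation}
for a quadratic form \(Q(x)\), linear forms \(\ell_i(x)\) and an arbitrary polynomial \(P\). We write \(\|X\|_1\) for the sum of the moduli of the entries of a tensor \(X\), and put
\begin{equation}
K(N,D)=\min\{N-1,\ 3\lceil\log_3D\rceil+1\}.
\end{equation}

\begin{theorem}\label{thm:nogo}
Let \(N\ge3\) and \(D>M+K(N,D)\). Every \(M\)-heralded tensor \(\omega\), and in particular the amplitude tensor of every graph with \(M\) heralding detectors, satisfies
\begin{equation}
\|\omega-\Delta\|_1\ge\ln2 .
\label{eq:gap}
\end{equation}
If \(\omega\ne0\), then \(F\le1-(\ln2)^2D^{-N-1}\).
\end{theorem}

For \(M=0\), the hypothesis holds whenever \(D\ge N\). Theorem~\ref{thm:nogo} therefore contains the theorem of Ref.~\cite{source}.

We begin with the form~\eqref{eq:form} and the separating functional. We then treat the case \(D=9\), \(M=2\) in full, generalise it, and finish with a separate argument for small \(N\).

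\subsection*{Effective generating functions}

A graph with \(M\) classes has the form~\eqref{eq:form}, as is familiar from conditional Gaussian state preparation~\cite{su}. To see this, put \(Q=\sum_{u<v}\sum_{a,b}W_{uv}^{ab}x_{u,a}x_{v,b}\). Let the coefficient of \(x_{v,c}\) in \(\ell_i\) be the weight of the edge from the mode \((v,c)\) to a trigger of class \(i\), and let this class have size \(n_i\). Sort the matchings by the number \(k_i\) of triggers of class \(i\) that are matched to signal vertices. This gives Eq.~\eqref{eq:form} with
\begin{equation}
P(z)=\sum_{k}\eta(k)\prod_{i=1}^M\binom{n_i}{k_i}z_i^{k_i},
\end{equation}
where \(\eta(k)\) is the total weight of the perfect matchings of the remaining triggers.

Measuring a signal photon preserves this form, at the price of a few more linear forms.

\begin{lemma}\label{lem:root}
Let \(\omega\) be \(M\)-heralded, let \(R\subset V\) be a set of \emph{roots}, and put \(\Omega=V\setminus R\). For each \(u\in R\), fix vectors \(\lambda_{u,b}\in\mathbb C^D\), \(0\le b<d_u\). There are a quadratic form \(Q_\Omega\) and \(M+\sum_ud_u\) linear forms on the modes of \(\Omega\) with the following property. For every choice of \((b_u)_{u\in R}\), the contraction of \(\omega\) with \(\bigotimes_u\lambda_{u,b_u}\) equals \([e^{Q_\Omega}P']_\Omega\) for some polynomial \(P'\) in these linear forms.
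\end{lemma}

\begin{proof}
Substitute \(x_{u,c}=\sum_bs_{u,b}\lambda_{u,b}(c)\) for \(u\in R\). Then
\begin{align}
Q&=Q_\Omega(x)+\sum_{u,b}s_{u,b}L_{u,b}(x)+Q_R(s),\\
\ell_i&=\ell_i^\Omega(x)+\ell_i^R(s),
\end{align}
where the \(L_{u,b}\) are linear. The contraction is obtained by taking the coefficient of \(\prod_us_{u,b_u}\) in \(e^QP(\ell)\) and then applying \([\,\cdot\,]_\Omega\). That coefficient is \(e^{Q_\Omega}\) times a polynomial in the forms \(\ell_i^\Omega\) and \(L_{u,b}\).
\end{proof}

\subsection*{The separating determinant functional}

For tensors \(T_0,\ldots,T_{D-1}\in(\mathbb C^D)^{\otimes\Omega}\), define
\begin{multline}
\mathcal B(T_0,\ldots,T_{D-1})\\
=\sum_{(\sigma_v)}\ \prod_{v\in\Omega}\operatorname{sgn}\sigma_v
\prod_{i=0}^{D-1}T_i\big((\sigma_v(i))_{v\in\Omega}\big),
\end{multline}
where each \(\sigma_v\) runs over the permutations of \(C_D\). This expression is linear in each argument. Different tuples \((\sigma_v)\) select different products of entries, so
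\begin{equation}
|\mathcal B(T_0,\ldots,T_{D-1})|\le\prod_i\|T_i\|_1 .
\label{eq:norm}
\end{equation}
If \(T_i=e_i^{\otimes\Omega}\) for all \(i\), only the identity permutations contribute, and
\begin{equation}
\mathcal B\big(e_0^{\otimes\Omega},\ldots,e_{D-1}^{\otimes\Omega}\big)=1 .
\label{eq:one}
\end{equation}

\begin{lemma}[The reflection lemma]\label{lem:refl}
Let \(|\Omega|\) be odd. Let \(Q\) be a quadratic form and \(L_1,\ldots,L_m\) linear forms on the modes of \(\Omega\), with \(m<D\). For all polynomials \(P_0,\ldots,P_{D-1}\) in \(m\) variables,
\begin{equation}
\mathcal B\big([e^QP_0(L)]_\Omega,\ldots,[e^QP_{D-1}(L)]_\Omega\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Take \(D\) copies \(x^{(0)},\ldots,x^{(D-1)}\) of the variables. For a power series \(G\) in all copies, put
\begin{equation}
\Lambda(G)=\prod_{v\in\Omega}\det\!\Big(\frac{\partial}{\partial x^{(i)}_{v,c}}\Big)_{i,c}\,G\,\Big|_{x=0}.
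\end{equation}
Expanding the determinants gives
\begin{equation}
\Lambda\Big(\prod_iG_i(x^{(i)})\Big)=\mathcal B\big([G_0]_\Omega,\ldots,[G_{D-1}]_\Omega\big).
\label{eq:lambda}
\end{equation}
Let a \(D\times D\) matrix \(g\) act by \(x^{(i)}\mapsto\sum_kg_{ik}x^{(k)}\). By the chain rule, each determinant acquires a factor \(\det g\). Hence
\begin{equation}
\Lambda(G\circ g)=(\det g)^{|\Omega|}\Lambda(G).
\label{eq:cov}
\end{equation}

For a real \(D\times m\) matrix \(a\), consider
\begin{equation}
G_a=\exp\Big(\sum_iQ(x^{(i)})+\sum_{j=1}^mL_j\Big(\sum_ia_{ij}x^{(i)}\Big)\Big).
\end{equation}
Since \(m<D\), some real unit vector \(\nu\) is orthogonal to all columns of \(a\). Let \(g=I-2\nu\nu^{\mathsf T}\). This reflection is orthogonal, so it preserves \(\sum_iQ(x^{(i)})\). It fixes the columns of \(a\), so it preserves the linear terms as well. Thus \(G_a\circ g=G_a\). As \(\det g=-1\) and \(|\Omega|\) is odd, Eq.~\eqref{eq:cov} gives \(\Lambda(G_a)=0\).

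Now \(\Lambda(G_a)\) is a polynomial in the entries of \(a\) that vanishes at all real points, so all its coefficients are zero. By Eq.~\eqref{eq:lambda}, the coefficient of \(\prod_{i,j}a_{ij}^{k_{ij}}\) is the expression in the lemma with \(P_i(z)=\prod_jz_j^{k_{ij}}/k_{ij}!\). The general case follows by multilinearity.
\end{proof}

\subsection*{A complete proof for \texorpdfstring{\(D=9\), \(M=2\)}{D = 9, M = 2} and odd \texorpdfstring{\(N\)}{N}}

\paragraph*{Step 1: Select the colour with two roots.}
Take \(R=\{1,2\}\), so that \(|\Omega|=N-2\) is odd. Write each colour in base three as \(c=b_1(c)+3b_2(c)\). For \(u\in R\) and \(b\in\{0,1,2\}\), let \(\lambda_{u,b}\) be the indicator vector of the colours with \(b_u(c)=b\). For a tensor \(X\) on \(V\), let \(X^{(c)}\) be its contraction with \(\bigotimes_{u\in R}\lambda_{u,b_u(c)}\). Define
\begin{equation}
\mathcal F(X)=\mathcal B\big(X^{(0)},\ldots,X^{(D-1)}\big).
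\label{eq:F}
\end{equation}

\paragraph*{Step 2: Evaluate the functional on the graph.}
By Lemma~\ref{lem:root}, the nine tensors \(\omega^{(c)}\) involve one quadratic form and only \(2+3+3=8\) linear forms. Since \(8<9\), Lemma~\ref{lem:refl} gives
\begin{equation}
\boxed{\mathcal F(\omega)=0.}
\end{equation}

\paragraph*{Step 3: Evaluate it on the target.}
A colour is determined by its digits, so \(\Delta^{(c)}=e_c^{\otimes\Omega}\). Equation~\eqref{eq:one} gives
\begin{equation}
\boxed{\mathcal F(\Delta)=1.}
\end{equation}

\paragraph*{Step 4: Bound the distance.}
Put \(E=\omega-\Delta\). Each entry of \(E\) enters at most one of the tensors \(E^{(c)}\), with coefficient one. Hence \(\sum_c\|E^{(c)}\|_1\le\|E\|_1\). Expand \(\mathcal F(\Delta+E)=0\) by multilinearity. The term without \(E\) equals one, and Eq.~\eqref{eq:norm} bounds the others. Therefore
\begin{equation}
1\le\prod_c\big(1+\|E^{(c)}\|_1\big)-1\le e^{\|E\|_1}-1 ,
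\end{equation}
which is Eq.~\eqref{eq:gap}.

\subsection*{Generalisation to arbitrary \texorpdfstring{\(D\) and \(M\)}{D and M}}

Put \(r=\lceil\log_3D\rceil\), and suppose that \(3r+1<N-1\). The hypothesis of Theorem~\ref{thm:nogo} then reads \(D>M+3r+1\).

Take the roots \(1,\ldots,r\). Let \(b_u(c)\) be the \(u\)th base-three digit of \(c\), and give each root its three indicator vectors as in Step~1. If \(N-r\) is even, add one more root with the single vector \((1,\ldots,1)\), and use this vector for every \(c\). In either case \(|\Omega|\) is odd. Define \(\mathcal F\) by Eq.~\eqref{eq:F}.

Lemma~\ref{lem:root} now produces at most \(M+3r+1<D\) linear forms, so \(\mathcal F(\omega)=0\) by Lemma~\ref{lem:refl}. The \(r\) digits determine the colour, so \(\mathcal F(\Delta)=1\). Step~4 applies unchanged and proves Eq.~\eqref{eq:gap}.

\subsection*{Extension to few photons}

In the remaining case, \(K(N,D)=N-1\) and \(D>M+N-1\). Contract \(\omega\) with the same vector \(z\in\mathbb C^D\) at the vertices \(1,\ldots,N-1\), and with \(e_c\) at vertex \(N\). Differentiating Eq.~\eqref{eq:form} with respect to \(x_{N,c}\) gives
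\begin{multline}
\omega(z,\ldots,z,e_c)=\sum_{v<N}\Big(\sum_aW_{vN}^{ac}z_a\Big)g_v(z)\\
+\sum_{i=1}^M\frac{\partial\ell_i}{\partial x_{N,c}}\,f_i(z).
\end{multline}
Here \(W_{vN}^{ac}\) is the coefficient of \(x_{v,a}x_{N,c}\) in \(Q\). The polynomials \(g_v\) and \(f_i\) are the contractions of \([e^QP(\ell)]_{V\setminus\{v,N\}}\) and \([e^Q(\partial_iP)(\ell)]_{V\setminus\{N\}}\) with \(z\) at every vertex. They do not depend on \(c\), and they are homogeneous of the positive degrees \(N-2\) and \(N-1\).

Fewer than \(D\) homogeneous polynomials of positive degree in \(D\) complex variables have a common nonzero root. Choose a common root \(z\) of all \(g_v\) and \(f_i\), scaled so that \(\max_a|z_a|=|z_c|=1\). Then \(\omega(z,\ldots,z,e_c)=0\), whereas \(\Delta(z,\ldots,z,e_c)=z_c^{N-1}\) has modulus one. All coefficients of this contraction have modulus at most one, so \(\|\omega-\Delta\|_1\ge1>\ln2\).

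Equation~\eqref{eq:gap} is now proved in all cases. It also holds for each multiple \(\alpha\omega\), which is again \(M\)-heralded. Since \(\|X\|_1\le D^{N/2}\|X\|_2\),
\begin{equation}
D(1-F)=\min_{\alpha\in\mathbb C}\|\alpha\omega-\Delta\|_2^2\ge(\ln2)^2D^{-N}.
\end{equation}
This completes the proof of Theorem~\ref{thm:nogo}.

\begin{remark}
Because \(P\) is arbitrary, the theorem covers any joint projection of the \(M\) ancillary modes. A coherent displacement multiplies the generating function by the exponential of one linear form, so it is covered on replacing \(M\) by \(M+1\). The fidelity bound with \(M+1\) also holds for mixed Gaussian states, since these are mixtures of displaced pure Gaussian states.
\end{remark}

\section*{The proof for the existence of heralded GHZ graphs}

\begin{theorem}\label{thm:con}
For all \(N,D\ge2\), the state \(\Delta\) is approachable (a) with \(D\) heralding detectors, and (b) with at most \(3D-2\) triggers.
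\end{theorem}

Together with Theorem~\ref{thm:nogo}, this gives, for all \(N\ge3\) and \(D\ge2\),
\begin{equation}
\boxed{
\begin{aligned}
D-K(N,D)&\le M_{\min}(N,D)\le D,\\
D-K(N,D)&\le t_{\min}(N,D)\le3D-2 .
\end{aligned}}
\label{eq:main}
\end{equation}

\subsection*{A construction with \texorpdfstring{\(D\)}{D} detectors}

\paragraph*{Step 1: Define the graph.}
For \(a,c\in C_D\), put
\begin{equation}
\varphi_a=\frac{(a+\frac12)\pi}{D},\qquad
H_{ca}=\frac1{\sin(\varphi_a+c\pi/D)} .
\end{equation}
Let \(n\ge2N\) be even, and let \(\delta\in\{0,1\}\) have the parity of \(N\). Use one class for each \(c\in C_D\), with sizes \(n_0=n+\delta\) and \(n_c=n\) for \(c>0\). Join any two triggers, of classes \(c\) and \(c'\), with weight \(\cos((c-c')\pi/D)\). Join every signal vertex, in colour \(a\), to every trigger of class \(c\) with weight \(H_{ca}\). There are no other edges.

We need the identity
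\begin{equation}
\prod_{c\in C_D}\sin(\varphi+c\pi/D)=2^{1-D}\sin D\varphi .
\label{eq:sine}
\end{equation}
Its logarithmic derivative gives \(\sum_c\cot(\varphi_a+c\pi/D)=D\cot D\varphi_a=0\). For \(a\ne a'\), we have
\begin{equation*}
H_{ca}H_{ca'}=\frac{\cot(\varphi_a+c\pi/D)-\cot(\varphi_{a'}+c\pi/D)}{\sin(\varphi_{a'}-\varphi_a)} ,
\end{equation*}
so the columns of \(H\) are orthogonal. They have equal length because \(\sin^2\) has period \(\pi\). Thus \(H^{\mathsf T}H=\gamma I\) with \(\gamma>0\).

\paragraph*{Step 2: Write the amplitude as an integral.}
Let \((\rho,\varphi)\) be the polar coordinates of a standard Gaussian vector in the plane, and put \(h_c=\rho\sin(\varphi+c\pi/D)\). Then \(\mathbb E[h_ch_{c'}]=\cos((c-c')\pi/D)\). By Isserlis' theorem~\cite{isserlis}, a moment of centred jointly Gaussian variables is the sum over all pairings of the products of their covariances. Sorting the matchings by the class \(c_v\) to which vertex \(v\) is matched therefore gives
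\begin{multline}
\omega_{a_1\ldots a_N}=\sum_{c_1,\ldots,c_N}\prod_vH_{c_va_v}\\
\times\prod_c\frac{n_c!}{(n_c-k_c)!}\ \mathbb E\Big[\prod_ch_c^{\,n_c-k_c}\Big],
\end{multline}
where \(k_c\) is the number of \(v\) with \(c_v=c\).

The product inside the expectation has the even degree \(nD+\delta-N\), so its angular part has period \(\pi\). By Eq.~\eqref{eq:sine}, the expectation equals a positive constant, independent of \((c_v)\), times
\begin{equation}
\int_0^\pi\sin^{n-2N}(D\varphi)\,f(\varphi)\,d\varphi ,
\end{equation}
where
\begin{equation}
f(\varphi)=\frac{\sin^{2N}(D\varphi)\,(\sin\varphi)^\delta}{\prod_v\sin(\varphi+c_v\pi/D)} .
\end{equation}
The function \(f\) extends continuously to \([0,\pi]\) and does not depend on \(n\).

\paragraph*{Step 3: Let the photon numbers grow.}
As \(n\to\infty\) through even values, the probability measures proportional to \(\sin^{n-2N}(D\varphi)\,d\varphi\) on \([0,\pi]\) converge weakly to the uniform measure on the \(D\) maxima \(\varphi_j\). At these points, \(f(\varphi_j)=(\sin\varphi_j)^\delta\prod_vH_{c_vj}\). Moreover, \(n^{-N}\prod_cn_c!/(n_c-k_c)!\to1\). Hence there are constants \(Z_n>0\) such that
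\begin{equation}
\frac{\omega_{a_1\ldots a_N}}{Z_n}\longrightarrow
\sum_{j\in C_D}(\sin\varphi_j)^\delta\prod_v(H^{\mathsf T}H)_{a_vj}.
\end{equation}
The limit tensor is \(\gamma^N\sum_j(\sin\varphi_j)^\delta e_j^{\otimes N}\), and \(\sin\varphi_j>0\). Dividing the weights of colour \(j\) at vertex \(1\) by \((\sin\varphi_j)^\delta\) turns it into \(\gamma^N\Delta\). This proves part~(a).

\subsection*{A construction with \texorpdfstring{\(3D-2\)}{3D - 2} triggers}

\paragraph*{Step 1: Define the graph.}
Put \(m=D-1\) and \(p=\min\{N,\lceil(N+m)/2\rceil\}\), and let \(0<\varepsilon<1\). The vertices are
\begin{equation*}
a_1,\ldots,a_p,\qquad b_1,\ldots,b_{p+m},\qquad q_1,\ldots,q_m .
\end{equation*}
The signal vertices are all the \(a_i\), together with \(N-p\) of the \(b_j\) with \(m<j\le p\). This choice is possible because \(0\le N-p\le\max\{0,p-m\}\). All other vertices are triggers, and their number is
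\begin{equation}
t=2(p+m)-N\le3m+1=3D-2 .
\end{equation}

For each \(i\) and \(c\in C_D\), join \(a_i\) to \(b_{i+c}\) with weight \(\varepsilon^{c^2}\). This edge has colour \(c\) at each of its signal ends. Join \(q_k\) to every trigger \(b_j\) with weight \(u_k\varepsilon^{2Dj}+v_k\). To fix the complex numbers \(u_k\) and \(v_k\), put
\begin{equation}
E_n=pn^2+Dn(n+1),\qquad0\le n\le m,
\end{equation}
and factorise a polynomial of degree \(m\):
\begin{equation}
\prod_{k=1}^m(u_kz+v_k)=\sum_{n=0}^m\frac{\varepsilon^{-E_n}}{n!\,(m-n)!}\,z^n .
\label{eq:factor}
\end{equation}

\paragraph*{Step 2: Sum over the partners of the \(q_k\).}
In a perfect matching, each \(a_i\) is matched to some \(b_{i+c_i}\). Let \(A\) be the set of the \(m\) indices \(j\) that are not of the form \(i+c_i\). The vertices \(b_j\) with \(j\in A\) are matched to the \(q_k\), so they must be triggers.

Sum over all bijections between \(A\) and the \(q_k\), and expand the product of their weights. Let \(L\subseteq A\) be the set of indices at which the term \(u_k\varepsilon^{2Dj}\) is chosen, and let \(n=|L|\). Each \(n\)-element set of the \(q_k\) is matched to \(L\) in \(n!(m-n)!\) of the bijections. By Eq.~\eqref{eq:factor}, the sum is
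\begin{equation}
\sum_{L\subseteq A}\varepsilon^{-E_{|L|}}\prod_{j\in L}\varepsilon^{2Dj}.
\end{equation}
Thus each admissible configuration \((c_1,\ldots,c_p;L)\) contributes \(\varepsilon^{E-E_n}\) to the amplitude of one colouring, where
\begin{equation}
E=\sum_ic_i^2+2D\sum_{j\in L}j .
\end{equation}

\paragraph*{Step 3: Compare the exponents.}
For each \(n\), call the configuration with \(c_1=\cdots=c_p=n\) and \(L=\{1,\ldots,n\}\) the \emph{ground configuration}. Its set \(A\) consists of \(1,\ldots,n\) and \(p+n+1,\ldots,p+m\). These are indices of triggers, so the configuration is admissible. It has \(E=E_n\), and it gives every signal vertex the colour \(n\).

For an arbitrary configuration with \(|L|=n\), put
\begin{equation}
\alpha=\sum_{j\in L}j-\sum_{j=1}^nj,\qquad
\beta=\sum_{j=p+n+1}^{p+m}j-\sum_{j\in A\setminus L}j .
\end{equation}
Both are nonnegative, because they compare \(L\) with the \(n\) smallest indices and \(A\setminus L\) with the \(m-n\) largest. The numbers \(i+c_i\) and the elements of \(A\) together list \(1,\ldots,p+m\). Comparing their sum with that of the ground configuration gives \(\sum_i(c_i-n)=\beta-\alpha\). Therefore
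\begin{equation}
\boxed{E-E_n=\sum_i(c_i-n)^2+2n\beta+2(D-n)\alpha .}
\end{equation}
The right-hand side is a nonnegative integer. Since \(n<D\), it is zero only for the ground configuration.

The \(D\) ground configurations add up to \(\Delta\). There are at most \(2^mD^p\) other configurations, and each contributes at most \(\varepsilon\). Hence
\begin{equation}
\|\omega-\Delta\|_1\le2^mD^p\,\varepsilon ,
\end{equation}
and letting \(\varepsilon\to0\) proves part~(b).

\subsection*{Extension to other states}

\begin{corollary}
Let \(N,R\ge2\). Every \(N\)-photon state that is a sum of \(R\) product vectors, or a limit of such sums, is approachable with \(R\) detectors, and also with at most \(3R-2\) triggers.
\end{corollary}

\begin{proof}
A sum of \(R\) product vectors is the image of the \(R\)-dimensional GHZ state under one linear map per signal vertex. Applying these maps to the edge weights applies them to \(\omega\) and leaves the trigger classes intact. For fixed resources, the set of approachable states is closed.
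\end{proof}

\subsection*{Limitations}

Equation~\eqref{eq:main} leaves a logarithmic gap for detectors and a factor \(3+o(1)\) for triggers. The constructions reach \(F=1\) only in a limit, and we make no claim about their count rates. The bound~\eqref{eq:gap} is independent of \(N\), but the resulting fidelity gap is exponentially small in \(N\). For exact states without ancillas, Ref.~\cite{raj} remains sharper than Theorem~\ref{thm:nogo}. Its threshold cannot carry over to limits, since \(N=6\), \(D=3\) is approachable~\cite{theseus}.

The coefficient of \(D\) in the lower bound for triggers cannot be raised uniformly in \(N\). For \(N=3\), take an odd number \(t\in\{D+2,D+3\}\) of triggers \(0,\ldots,t-1\), joined to one another with weight one. Join each signal vertex, in colour \(c\), to trigger \(c\) with weight \(1\). In every colour, join vertices \(1\) and \(2\) to trigger \(D\), and vertex \(3\) to trigger \(D+1\), with weight \(-1\).

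Each amplitude is then \((t-4)!!\) times a sum over ordered triples of distinct triggers. The weights at every signal mode add up to zero. By inclusion--exclusion, the sum therefore equals twice the corresponding sum over triples of equal triggers. This gives \(\omega=2(t-4)!!\,\Delta\) exactly, and so
\begin{equation}
D-2\le t_{\min}(3,D)\le D+3 .
\end{equation}

\section*{Physical interpretation}

The functional \(\mathcal F\) describes an interference experiment on \(D\) copies of the source. In copy \(c\), the root photons are measured so that a GHZ state would collapse to \(\ket{c\cdots c}\). At every other path, the \(D\) photons from the \(D\) copies are projected onto their totally antisymmetric state. For GHZ inputs these photons have distinct colours, and the outcome has nonzero amplitude.

Identical centred Gaussian states are unchanged by a real interferometer that mixes the copies. Heralding breaks this symmetry, but only in a few directions. The conditioned state is built from displacements of the Gaussian state, along one direction per detector and three per root. With fewer than \(D\) such directions, each displaced component is still symmetric under some reflection of the copies. That reflection changes the sign of every antisymmetric state, and there is an odd number of them. The outcome is thus forbidden by a suppression law of Hong--Ou--Mandel type. The roots are cheap, because \(r\) of them select among \(3^r\) colours with only \(3r\) directions. The detectors must supply nearly all the others.

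In the first construction, high photon counts concentrate a Gaussian field on \(D\) angles. The field becomes a cat-like superposition, and all signal photons read out the same angle.

In the second construction, colour \(n\) corresponds to a flux of \(n\) photons along a chain. At fixed flux, the small weights select the uniform matching. The \(D\) fluxes would have very different amplitudes, and interference among the triggers at the ends of the chain equalises them. This correction acts only at the ends, which is why its cost does not grow with \(N\).

\section*{Conclusion and Outlook}

We have extended the no-go theorem for high-dimensional photonic GHZ states to approximate states and to arbitrary heralding, and we have shown that the extension is tight to leading order. For any \(N\ge3\), a \(D\)-dimensional GHZ state costs \(D-O(\log D)\) heralding detectors, or \(\Theta(D)\) single-photon triggers. The same constructions reach every state of bounded tensor rank with a bounded number of ancillas.

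Three questions remain. (1) Can \(K(N,D)\) in Theorem~\ref{thm:nogo} be replaced by a constant? The known examples without ancillas show that it would have to be at least three. (2) What is the leading constant in \(t_{\min}(N,D)\) for large \(N\)? It lies between one and three. (3) Is there a fidelity gap that does not shrink with \(N\)? Such a gap would make the no-go theorem testable in large experiments.

\begin{thebibliography}{99}

\bibitem{erhard2020} M. Erhard, M. Krenn, and A. Zeilinger, Advances in high-dimensional quantum entanglement, Nat. Rev. Phys. \textbf{2}, 365 (2020).

\bibitem{erhard2018} M. Erhard, M. Malik, M. Krenn, and A. Zeilinger, Experimental Greenberger--Horne--Zeilinger entanglement beyond qubits, Nat. Photon. \textbf{12}, 759 (2018).

\bibitem{kgz} M. Krenn, X. Gu, and A. Zeilinger, Quantum experiments and graphs: Multiparty states as coherent superpositions of perfect matchings, Phys. Rev. Lett. \textbf{119}, 240403 (2017).

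\bibitem{source} M. Krenn, M. Firsching, G. Tsoukalas, R. Gajjala, X. Gu, and S. Chaudhuri, A tensor-algebraic no-go theorem for high-dimensional photonic Greenberger--Horne--Zeilinger states discovered with AlphaProof Nexus, arXiv:2611.26300 (2026).

\bibitem{raj} R. Rajasekaran, Lean proof of the Krenn--Gu conjecture (September 2026), as reported in Refs.~\cite{source,liliu}.

\bibitem{theseus} M. Krenn, J. S. Kottmann, N. Tischler, and A. Aspuru-Guzik, Conceptual understanding through efficient automated design of quantum optical experiments, Phys. Rev. X \textbf{11}, 031044 (2021).

\bibitem{kgs} M. Krenn, X. Gu, and D. Solt\'esz, Questions on the structure of perfect matchings inspired by quantum physics, arXiv:1902.06023 (2019).

\bibitem{bogdanov} I. Bogdanov, answer to ``Graphs with only disjoint perfect matchings'', MathOverflow (2017).

\bibitem{cgi} L. S. Chandran, R. Gajjala, and A. M. Illickan, Krenn--Gu conjecture for sparse graphs, MFCS 2024, arXiv:2407.00303.

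\bibitem{pytheus} C. Ruiz-Gonzalez \emph{et al.}, Digital discovery of 100 diverse quantum experiments with PyTheus, Quantum \textbf{7}, 1204 (2023).

\bibitem{halo} S. Arlt, C. Ruiz-Gonzalez, and M. Krenn, Digital discovery of a scientific concept at the core of experimental quantum optics, arXiv:2210.09981 (2022).

\bibitem{paesani} S. Paesani, J. F. F. Bulmer, A. E. Jones, R. Santagati, and A. Laing, Scheme for universal high-dimensional quantum computation with linear optics, Phys. Rev. Lett. \textbf{126}, 230504 (2021).

\bibitem{aralov} A. Aralov, \'E. Gillet, V. Nguyen, A. Cosentino, M. Walschaers, and M. Frigerio, Photon catalysis for general multimode multi-photon quantum state preparation, arXiv:2507.19397 (2025).

\bibitem{ay} A. Amanov and D. Yeliussizov, Tensor slice rank and Cayley's first hyperdeterminant, arXiv:2107.08864 (2021).

\bibitem{naslund} E. Naslund, The partition rank of a tensor and \(k\)-right corners in \(\mathbb F_q^n\), J. Combin. Theory Ser. A \textbf{174}, 105190 (2020).

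\bibitem{kmz} S. Kopparty, G. Moshkovitz, and J. Zuiddam, Geometric rank of tensors and subrank of matrix multiplication, in \emph{35th Computational Complexity Conference} (2020).

\bibitem{dakna} M. Dakna, T. Anhut, T. Opatrn\'y, L. Kn\"oll, and D.-G. Welsch, Generating Schr\"odinger-cat-like states by means of conditional measurements on a beam splitter, Phys. Rev. A \textbf{55}, 3184 (1997).

\bibitem{strassen} V. Strassen, Relative bilinear complexity and matrix multiplication, J. Reine Angew. Math. \textbf{375/376}, 406 (1987).

\bibitem{liliu} H. Li and X. Liu, Unbounded GHZ dimension from fixed-order multiphoton sources, arXiv:2611.32673 (2026).

\bibitem{fiurasek} J. Fiur\'a\v{s}ek, Conditional generation of \(N\)-photon entangled states of light, Phys. Rev. A \textbf{65}, 053818 (2002).

\bibitem{su} D. Su, C. R. Myers, and K. K. Sabapathy, Conversion of Gaussian states to non-Gaussian states using photon-number-resolving detectors, Phys. Rev. A \textbf{100}, 052301 (2019).

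\bibitem{isserlis} L. Isserlis, On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables, Biometrika \textbf{12}, 134 (1918).

\end{thebibliography}

\end{document}
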